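\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ncone}{ncone}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\ffan}{FFan}

\begin{document}
\title{Folding the normal fan of a symmetrized polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Liu proved that if a polytope $P$ is suitably positioned with respect to a finite reflection group $\fG$, then the refined fundamental fan of $P$ determines the normal fan and the face poset of its $\fG$-symmetrization.
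We give a short proof, which quotes only one result on reflection groups: each orbit meets the fundamental chamber exactly once.
The proof also shows that one of their two hypotheses on $P$ is not needed for this conclusion.
\end{abstract}

\maketitle

\section{Introduction}

A kaleidoscope makes a symmetric picture out of whatever is put between its mirrors.
If the mirrors generate a finite group and the object is a single point, then the convex hull of the images is a polytope.
This is Wythoff's classical construction, which produces all regular polytopes and all permutohedra.
Castillo and Liu \cite{CL} studied what happens when the point is replaced by a polytope.

\begin{defn}
Let $\fG$ be a finite reflection group acting on a Euclidean space $V$.
The \emph{$\fG$-symmetrization} of a nonempty polytope $P\subseteq V$ is
\[
\fG(P)=\conv\{gx \ : \ g\in\fG,\ x\in P\}.
\]
\end{defn}

Convex sets with reflection symmetry appear in several parts of the literature.
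The examples behind \cite{CL} are the permuto-associahedra; see \cite{RZ,CL23}.
Maxwell \cite{Maxwell} described, under additional assumptions, the faces of a cone generated by finitely many orbits of a Coxeter group.
Gong \cite[Section 2]{Gong} treats the faces of invariant polytopes with no vertex on a mirror, by means of facets and their stabilizers.
In optimization, Lewis \cite{Lewis} and Eberhard--Roshchina \cite{ER} studied subgradients of invariant convex functions.

The main result of \cite{CL} describes $\fG(P)$ in terms of $P$ and the fundamental chamber $\Phi$, assuming that $P$ is \emph{appropriate} and \emph{placed} (Definition \ref{def:position}).
Its geometric half \cite[Theorem 3.13]{CL} gives the vertices of $\fG(P)$ and their normal cones.
Its combinatorial half \cite[Theorem 5.6]{CL} builds the face poset of $\fG(P)$ from the \emph{refined fundamental fan}, a labeled poset recording how the normal fan of $P$ cuts the faces of $\Phi$.
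We reprove the two halves as Theorems \ref{thm:vertices} and \ref{thm:poset}.

The original proof of the first half shows that the candidate normal cones form a conic dissection, derives strict inequalities on their interiors from the known normal fan of the $\fG$-permutohedron \cite{HLT}, and applies a recognition criterion from \cite{CL23}.
We replace these three steps by one observation (Proposition \ref{prop:key}): in the desired formula for a normal cone, the easy inclusion, applied at a second point, gives the opposite inclusion.
The original proof of the second half defines a bijection using orbit representatives, and justifies it by comparing the stabilizers of points, of cones, and of faces of $\Phi$.
We describe the same bijection without making choices: fold a cone into $\Phi$, and record the smallest cone of the mirror arrangement that contained it.
No stabilizers are then needed.
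Placedness is used only to see that every vertex of $P$ remains a vertex of $\fG(P)$, so the descriptions of the normal fan and the face poset hold without it.

All the notions related to symmetrization are taken from \cite{CL}.
The easy inclusion comes from comparing a point with its mirror image, a well-known device that appears for subgradients in \cite[Lemma 4]{ER}.
The opposite inclusion could also be deduced from the classical inequality $\ip{w}{gx}\le\ip{w}{x}$ for $w,x\in\Phi$ (see \cite{EP} and \cite[Lemma 6]{ER}), which our argument does not use.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the textbook facts that we assume.
Section \ref{sec:polytopes} computes normal cones of $\fG(P)$, Section \ref{sec:fan} assembles its normal fan, and Section \ref{sec:posets} determines its face poset.
For completeness, Section \ref{sec:realize} derives the realization criterion of \cite{CL}.

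\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and normal fans}
Throughout, $V$ is a finite-dimensional Euclidean space, identified with its dual by the inner product $\ip{\cdot}{\cdot}$.
Faces are always nonempty.
A \emph{fan} is a finite set of polyhedral cones, closed under taking faces, in which any two cones intersect in a common face.
The \emph{face poset} of a polytope (of a fan) is the set of its faces (of its cones), ordered by inclusion.

The \emph{normal cone} of a polytope $Q$ at a point $x\in Q$ is
\[
\ncone(x,Q)=\{w\in V \ : \ \ip{w}{x}\ge\ip{w}{y}\text{ for all }y\in Q\}.
\]
We use the following basic facts; see \cite[Section 7.1]{Ziegler}.
The normal cones of $Q$ form a fan $\Sigma(Q)$, the \emph{normal fan}, whose face poset is dual to that of $Q$.
Each of its cones is a face of the normal cone at some vertex.
A point of $Q$ is a vertex exactly when its normal cone is full-dimensional, and $Q$ is full-dimensional exactly when some normal cone is pointed.

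\subsection{Finite reflection groups}
Let $\fG$ be a finite group generated by orthogonal reflections of $V$, and let $\cH$ be the set of mirrors of all reflections in $\fG$.
As in \cite{CL}, the intersection of the mirrors is assumed to be $\{0\}$.
The mirrors cut $V$ into a fan $\Sigma(\cH)$ of pointed cones, which $\fG$ permutes.
Its maximal cones are the \emph{chambers}.
Fix a (closed) chamber $\Phi$, with interior $\Phi^\circ$ and set of faces $\Sigma(\Phi)$.
Let $A$ be the set of those unit normals of the mirrors that are positive on $\Phi^\circ$.
Then
\[
\Phi=\{w\in V \ : \ \ip{w}{\alpha}\ge 0\text{ for all }\alpha\in A\},
\]
and the reflections in $\fG$ are the maps $t_\alpha x=x-2\ip{x}{\alpha}\alpha$ for $\alpha\in A$.

\begin{lem}[{\cite[Theorem 1.12(a)]{Humphreys}}]\label{lem:domain}
The orbit of each $w\in V$ contains exactly one point of $\Phi$.
\end{lem}

We denote this point by $w^+$, and call $S^+=\{w^+ : w\in S\}$ the \emph{folding} of a set $S\subseteq V$.
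Thus
\begin{equation}\label{eq:fold}
(gS)^+=S\qquad\text{for all $S\subseteq\Phi$ and $g\in\fG$.}
\end{equation}
Since $\fG$ acts orthogonally and preserves $\fG(P)$, we also have
\begin{equation}\label{eq:equivariant}
\ncone(gx,\fG(P))=g\ncone(x,\fG(P))\qquad\text{for all $x\in\fG(P)$ and $g\in\fG$.}
\end{equation}

\begin{rem}
In \cite{CL}, polytopes lie in a translate $U$ of $V$ and normal cones lie in the dual space $W$.
Identifying both with $V$ loses no generality.
It turns the chamber $\Psi\subseteq U$ of \cite{CL} into $\Phi$, and the right action $xg$ into $g^{-1}x$.
\end{rem}

\section{Symmetrizing polytopes}\label{sec:polytopes}

We first name the two hypotheses of Castillo and Liu, and then prove the formula on which everything else rests.

\begin{defn}\label{def:position}
A polytope $P$ is \emph{appropriate} if $P\subseteq\Phi^\circ$.
It is \emph{placed} if $\ip{\gamma}{\cdot}$ is constant on $P$ for some $\gamma\in\Phi^\circ$.
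\end{defn}

\begin{prop}\label{prop:key}
If $P$ is appropriate, then for every $x\in P$,
\[
\ncone(x,\fG(P))=\Phi\cap\ncone(x,P).
\]
\end{prop}

\begin{proof}
Let $w\in\ncone(x,\fG(P))$.
Then $w\in\ncone(x,P)$, because $P\subseteq\fG(P)$.
For each $\alpha\in A$ the point $t_\alpha x$ lies in $\fG(P)$, so
\[
0\le\ip{w}{x-t_\alpha x}=2\ip{x}{\alpha}\ip{w}{\alpha}.
\]
As $\ip{x}{\alpha}>0$, this gives $w\in\Phi$.

Conversely, let $w\in\Phi\cap\ncone(x,P)$.
The maximum of $\ip{w}{\cdot}$ on $\fG(P)$ is attained at some point $gy$ with $g\in\fG$ and $y\in P$.
By \eqref{eq:equivariant} and the inclusion just proved,
\[
g^{-1}w\in\ncone(y,\fG(P))\subseteq\Phi.
\]
Hence $g^{-1}w=w$ by Lemma \ref{lem:domain}.
The maximum is therefore $\ip{w}{gy}=\ip{w}{y}\le\ip{w}{x}$, so it is also attained at $x$.
\end{proof}

For placed polytopes, the next statement is \cite[Theorem 3.13]{CL}.

\begin{thm}\label{thm:vertices}
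Let $P$ be an appropriate polytope. Then $\fG(P)$ is full-dimensional, and the following hold.
\begin{enumerate}
\item For every vertex $v$ of $P$ and every $g\in\fG$,
\[
\ncone(gv,\fG(P))=g\bigl(\Phi\cap\ncone(v,P)\bigr).
\]
\item The vertices of $\fG(P)$ are the points $gv$, where $g\in\fG$ and $v$ is a vertex of $P$ such that $\ncone(v,P)$ meets $\Phi^\circ$.
If $P$ is placed, then every vertex of $P$ has this property.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:key} combined with \eqref{eq:equivariant}.
The cones in (1) lie in chambers and so are pointed.
Hence $\fG(P)$ is full-dimensional.

The points $gv$ in (1) have convex hull $\fG(P)$, so they include all its vertices.
By (1), $gv$ is a vertex if and only if $\Phi\cap\ncone(v,P)$ is full-dimensional.
Since $\ncone(v,P)$ is the closure of its interior, this happens if and only if it meets the open set $\Phi^\circ$.
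If $P$ is placed, then the vector $\gamma\in\Phi^\circ$ lies in every normal cone of $P$.
\end{proof}

\begin{ex}\label{ex:octagon}
Let $\fG$ be the group of sign changes of the coordinates of $\R^2$, and let $\Phi$ be the nonnegative quadrant.
The triangle $P$ with vertices $(2,1)$, $(1,2)$, $(1,1)$ is appropriate but not placed.
Its normal cones at these vertices meet $\Phi$ in $\{w_1\ge w_2\ge0\}$, $\{w_2\ge w_1\ge0\}$ and $\{0\}$, respectively.
Accordingly, $\fG(P)$ is the octagon with vertices $(\pm2,\pm1)$ and $(\pm1,\pm2)$.
\end{ex}

\section{The fundamental fan and its refinement}\label{sec:fan}

We now pass from normal cones at points of $P$ to the whole normal fan.

\begin{defn}
The \emph{fundamental fan} $\ffan(P)$ consists of all faces of the cones $\Phi\cap\sigma$ with $\sigma\in\Sigma(P)$.
We write $\cZ(P)$ for this set ordered by inclusion.
\end{defn}

\begin{prop}\label{prop:fan}
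If $P$ is appropriate, then
\[
\Sigma(\fG(P))=\{g\tau \ : \ g\in\fG,\ \tau\in\ffan(P)\}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:key} and \eqref{eq:equivariant}, the right side consists of the faces of the normal cones of $\fG(P)$ at the points $gx$ with $g\in\fG$ and $x\in P$.
These points include all vertices of $\fG(P)$.
\end{proof}

\begin{defn}
Let $S$ be a subset of some chamber.
Its \emph{carrier} $\kappa(S)\in\Sigma(\cH)$ is the intersection of all cones of $\Sigma(\cH)$ that contain $S$.
The \emph{refined fundamental fan} of $P$ is $\ffan(P)$ with each cone $\tau$ labeled by $\kappa(\tau)$.
\end{defn}

For $S\subseteq\Phi$, the carrier is the smallest face of $\Phi$ containing $S$, which is the definition in \cite{CL}.
The benefit of allowing every chamber is that, since $\fG$ permutes the cones of $\Sigma(\cH)$,
\begin{equation}\label{eq:carrier}
\kappa(gS)=g\kappa(S)\qquad\text{for all $g\in\fG$.}
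\end{equation}

\section{Symmetrizing posets}\label{sec:posets}

It remains to see that the abstract poset $\cZ(P)$ and its labels determine the combinatorics of $\fG(P)$.

\begin{defn}\label{def:symposet}
Given a poset $\cZ$ and a map $\lambda:\cZ\to\Sigma(\Phi)$, let $\cZ^\lambda$ be the set of pairs $(z,\lambda(z))$, ordered as in $\cZ$.
Its \emph{$\fG$-symmetrization} is the set
\[
\fG\cZ^\lambda=\{(z,g\lambda(z)) \ : \ z\in\cZ,\ g\in\fG\},
\]
whose relations are exactly those of the form
\begin{equation}\label{eq:order}
(z_1,g\lambda(z_1))\le(z_2,g\lambda(z_2)),\qquad\text{with $z_1\le z_2$ in $\cZ$ and $g\in\fG$.}
\end{equation}
The \emph{face poset of the refined fundamental fan} of $P$ is $\cR(P)=\cZ(P)^\kappa$.
\end{defn}

This is \cite[Definition 5.5]{CL}, with the order read as it is spelled out in \cite[Lemma 5.7]{CL}.
We need not check in advance that \eqref{eq:order} is a partial order, since in the cases we use, this follows from the isomorphisms below.
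For placed polytopes, the next statement is \cite[Theorem 5.6]{CL}.

\begin{thm}\label{thm:poset}
Let $P$ be an appropriate polytope. Then
\[
f(C)=\bigl(C^+,\kappa(C)\bigr)
\]
defines an isomorphism from the face poset of $\Sigma(\fG(P))$ to $\fG\cR(P)$.
Consequently, the face poset of $\fG(P)$ is dual to $\fG\cR(P)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:fan}, each $C\in\Sigma(\fG(P))$ lies in a chamber, so $f(C)$ is defined.
For $\tau\in\ffan(P)$ and $g\in\fG$, we claim that
\begin{equation}\label{eq:claim}
C=g\tau\quad\Longleftrightarrow\quad f(C)=(\tau,g\kappa(\tau)).
\end{equation}
The forward implication is \eqref{eq:fold} together with \eqref{eq:carrier}.
Conversely, the right side gives $C\subseteq\kappa(C)=g\kappa(\tau)\subseteq g\Phi$, and so $g^{-1}C=C^+=\tau$ by \eqref{eq:fold}.

By \eqref{eq:claim} and Proposition \ref{prop:fan}, $f$ is a bijection onto $\fG\cR(P)$, and the relations \eqref{eq:order} correspond under $f$ to the inclusions $g\tau_1\subseteq g\tau_2$ with $\tau_1\subseteq\tau_2$ in $\ffan(P)$.
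Every inclusion $C_1\subseteq C_2$ in $\Sigma(\fG(P))$ has this form.
Indeed, write $C_2=g\tau_2$ with $\tau_2\in\ffan(P)$.
Since $\Sigma(\fG(P))$ is a fan, $C_1$ is a face of $C_2$.
Hence $\tau_1=g^{-1}C_1$ is a face of $\tau_2$, and it belongs to $\ffan(P)$.
\end{proof}

\begin{ex}
In Example \ref{ex:octagon}, the fundamental fan has six cones.
The origin and the two half-axes are their own carriers, with orbits of sizes $1$, $2$ and $2$.
The diagonal ray and the two $2$-dimensional cones have carrier $\Phi$, whose orbit has size $4$.
Thus $\fG\cR(P)$ has $1+2+2+3\cdot4=17$ elements, corresponding to the octagon, its eight edges and its eight vertices.
\end{ex}

\begin{rem}
Because placedness is not assumed, Theorem \ref{thm:poset} applies to every $\fG$-invariant polytope with no vertex on a mirror.
Such a polytope equals $\fG(P)$, where $P$ is the convex hull of its vertices in $\Phi^\circ$.
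Appropriateness, on the other hand, cannot be weakened to $P\subseteq\Phi$.
For the group of Example \ref{ex:octagon} and $P=\{(1,0)\}$, the segment $\fG(P)$ has three faces, while $\fG\cR(P)$ has nine elements.
\end{rem}

\section{Realizing symmetric posets}\label{sec:realize}

The proof of the main result is complete.
We close with its application to the realization problem.
Here we follow \cite{CL}, and the only gain is that $P$ need not be placed.

\begin{defn}
Let $\fG$ act on a poset $\cT$ by automorphisms.
An induced subposet $\cZ$ \emph{generates} $\cT$ if it contains exactly one element of each orbit, and the relations of $\cT$ are exactly $gz_1\le gz_2$ with $z_1\le z_2$ in $\cZ$ and $g\in\fG$.
A map $\lambda:\cZ\to\Sigma(\Phi)$ is \emph{stabilizer-preserving} if $z$ and $\lambda(z)$ have the same stabilizer in $\fG$ for every $z\in\cZ$.
\end{defn}

The first assertion below is \cite[Theorem 6.6]{CL}.

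\begin{thm}
Suppose that $\cZ$ generates $\cT$ and that $\lambda:\cZ\to\Sigma(\Phi)$ is stabilizer-preserving.
Then $\cT$ is isomorphic to $\fG\cZ^\lambda$.
If moreover there are an appropriate polytope $P$ and a poset isomorphism $h:\cZ\to\cZ(P)$ with $\kappa\circ h=\lambda$, then the face poset of $\fG(P)$ is dual to $\cT$.
\end{thm}

\begin{proof}
For $z,z'\in\cZ$ and $g,g'\in\fG$, the equations $gz=g'z'$ and $(z,g\lambda(z))=(z',g'\lambda(z'))$ both say that $z=z'$ and that $g^{-1}g'$ lies in the common stabilizer of $z$ and $\lambda(z)$.
So $gz\mapsto(z,g\lambda(z))$ is a well-defined bijection from $\cT$ to $\fG\cZ^\lambda$.
It matches the relations of $\cT$ with \eqref{eq:order}, because $\cZ$ generates $\cT$.
Given $h$, the map $(z,\eta)\mapsto(h(z),\eta)$ is an isomorphism from $\fG\cZ^\lambda$ to $\fG\cR(P)$, and Theorem \ref{thm:poset} applies.
\end{proof}

\begin{thebibliography}{11}

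\bibitem{CL23}
Federico Castillo and Fu Liu.
\newblock The permuto-associahedron revisited.
\newblock {\em European J. Combin.}, 110:103706, 2023.

\bibitem{CL}
Federico Castillo and Fu Liu.
\newblock Symmetrizing polytopes and posets.
\newblock arXiv:2408.02771, August 2024.

\bibitem{EP}
Morris L. Eaton and Michael D. Perlman.
\newblock Reflection groups, generalized Schur functions, and the geometry of majorization.
\newblock {\em Ann. Probab.}, 5(6):829--860, 1977.

\bibitem{ER}
Andrew Eberhard and Vera Roshchina.
\newblock Orbital geometry in optimisation.
\newblock arXiv:1410.7940, 2014.

\bibitem{Gong}
Tao Gong.
\newblock On invariants of representations of Weyl groups associated with the cohomology of toric varieties.
\newblock arXiv:2602.23631, 2026.

\bibitem{HLT}
Christophe Hohlweg, Carsten E. M. C. Lange, and Hugh Thomas.
\newblock Permutahedra and generalized associahedra.
\newblock {\em Adv. Math.}, 226(1):608--640, 2011.

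\bibitem{Humphreys}
James E. Humphreys.
\newblock {\em Reflection groups and Coxeter groups}.
\newblock Cambridge University Press, Cambridge, 1990.

\bibitem{Lewis}
Adrian S. Lewis.
\newblock Group invariance and convex matrix analysis.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 17(4):927--949, 1996.

\bibitem{Maxwell}
George Maxwell.
\newblock Wythoff's construction for Coxeter groups.
\newblock {\em J. Algebra}, 123:351--377, 1989.

\bibitem{RZ}
Victor Reiner and G\"unter M. Ziegler.
\newblock Coxeter-associahedra.
\newblock {\em Mathematika}, 41(2):364--393, 1994.

\bibitem{Ziegler}
G\"unter M. Ziegler.
\newblock {\em Lectures on polytopes}.
\newblock Springer-Verlag, New York, 1995.

\end{thebibliography}

\end{document}
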